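\documentclass[twoside]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\newtheoremstyle{slantedbody}{6pt}{6pt}{\slshape}{0pt}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{uprightbody}{6pt}{6pt}{\upshape}{0pt}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\theoremstyle{slantedbody}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{uprightbody}
\newtheorem{pg}[thm]{}

\newcommand{\pref}[1]{\textup{(\ref{#1})}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\lgt}{\operatorname{length}}
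\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title[Rigid modules over hypersurfaces]
{A hypersurface domain of dimension at most four has only finitely many
rigid Cohen-Macaulay modules of each rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Rigid module, maximal Cohen-Macaulay module, hypersurface,
Herbrand difference, numerical equivalence}

\subjclass[2020]{13C14, 13D07, 13H10}

\begin{abstract}
  The statement in the title is established for local rings that contain
  the rational numbers. It is a case of a finiteness problem of Dao and
  Shipman. No grading is assumed, and the singular locus may have
  codimension one.
\end{abstract}

\maketitle

Throughout, $(R,\m,k)$ is a commutative noetherian local ring of
dimension $d$, and modules are finitely generated. We call $R$ a
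\emph{hypersurface} if it is the quotient of a regular local ring by one
non-zero element. An $R$-module $M$ is \emph{rigid} if $\Ext^1_R(M,M)=0$,
and it is \emph{periodic} if there is an exact sequence
\[
  0\to M\to F_1\to F_0\to M\to 0
\]
with $F_0$ and $F_1$ free. Over a hypersurface every maximal
Cohen-Macaulay (MCM) module is periodic \cite[thm.~6.1]{Eis}. We write
$\mu(M)$ for the minimal number of generators of $M$, and $\sEnd_R(M)$ for
its endomorphism ring modulo the maps that factor through a free module.

A finite dimensional algebra over an algebraically closed field has only
finitely many rigid modules of each length, because such modules have
open orbits in module varieties \cite{Voi,Hap}. Dao and Shipman \cite{DS}
raise the problem of whether a local ring has only finitely many rigid MCM
modules of each multiplicity. They show that this holds for graded
isolated singularities and their completions, and Eisele \cite{Eil} proves
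an analogue for lattices over orders in separable algebras. In these
results the singularities are isolated. Our main result does not restrict
the singular locus. Modules are always counted up to isomorphism.

\begin{thm}\label{main}
  If $R$ is a hypersurface domain that contains $\QQ$ and has dimension at
  most four, then there are only finitely many rigid MCM $R$-modules of
  each rank.
\end{thm}

It is deduced from a statement that holds in all dimensions. The zero
module counts as Cohen-Macaulay.

\begin{thm}\label{periodic}
  Let $R$ be Gorenstein and contain $\QQ$. For each integer $r$ there are
  only finitely many rigid periodic $R$-modules $M$ such that $\mu(M)\le r$
  and the $R$-module $\sEnd_R(M)$ is Cohen-Macaulay.
\end{thm}

\begin{pg}[Remark]\label{scope}
  For MCM modules, a bound on the multiplicity is equivalent to a bound on
  $\mu$. By Lemma~\pref{parity} below, the condition on $\sEnd_R(M)$ in
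  Theorem~\pref{periodic} is automatic if the non-free locus of $M$ has
  dimension at most one, and also if $d$ is even and that locus has
  dimension at most two. Hence the problem of Dao and Shipman also has a
  positive answer for every even dimensional hypersurface that contains
  $\QQ$ and has a singular locus of dimension at most two.

  We do not settle the problem in general, nor for all hypersurfaces. For
  hypersurface domains the first case left open is $d=5$. There, the rigid
  modules that escape our argument are those for which $\sEnd_R(M)$ has
  dimension two and depth zero.
\end{pg}

The new step is Lemma~\pref{bounded}. It uses an Euler characteristic to
find one power of $\m$ that annihilates the stable endomorphisms of all the
relevant rigid modules; no such power exists for arbitrary modules, as
Example~\pref{example} shows. The Euler characteristic is Buchweitz's
Herbrand difference \cite{Buc}, a relative of Hochster's theta invariant
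\cite{Hoc}. The proof of Lemma~\pref{rank} adapts Kurano's argument for
perfect complexes \cite{Kur}, and the idea of confining the numerical class
of an MCM module by its size appears in work of Dao and Kurano \cite{DK}.
Changes of rings like those in Fact~\pref{change} are used to count
semidualizing modules in \cite{CSW}. We begin with some standard facts.

\begin{pg}[Fact]\label{herbrand}
  Let $R$ be Gorenstein. If $M$ and $N$ are MCM, then the annihilator of
  $\sEnd_R(M)$ annihilates $\Ext^i_R(M,-)$ for all $i\ge1$. Since
  $\Ext^{\ge1}_R(M,R)=0$, the annihilator of $\sEnd_R(N)$ annihilates
  $\Ext^i_R(M,N)$ for all $i\ge 1$. The support of $\sEnd_R(M)$ is the
  non-free locus of $M$.

  Let $M$ be periodic. Then it is MCM, and splicing yields a doubly
  infinite exact complex $F$ of free modules, of period two, with
  $M=\operatorname{Coker}(F_1\to F_0)$. For any module $N$, the cohomology
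  of $\Hom_R(F,N)$ is $\Ext^1_R(M,N)$ in odd degrees and $\Ext^2_R(M,N)$
  in even degrees. Moreover, one has $\Ext^2_R(M,M)\cong\sEnd_R(M)$.

  Assume in addition that $M$ is free on the punctured spectrum. Then $F$
  is split exact at every prime other than $\m$, so the integer
  \[
    h(M,N)=\lgt\Ext^2_R(M,N)-\lgt\Ext^1_R(M,N)
  \]
  is defined for all $N$. It is additive on short exact sequences in $N$,
  so $h(M,-)$ is a linear form on the Grothendieck group $G_0(R)$. One has
  $h(M,R)=0$, and if $M$ is rigid, then $h(M,M)=\lgt\sEnd_R(M)$.
\end{pg}

\begin{pg}[Fact]\label{change}
  Let $M$ and $N$ be $R$-modules.

  (a) If $R\to R'$ is a flat local homomorphism and
  $R'\otimes_RM\cong R'\otimes_RN$, then $M\cong N$; see
  \cite[prop.~2.5.8]{EGA}.

  (b) Let $x\in\m$ be regular on $R$, $M$ and $N$. If $M/xM$ and $N/xN$ are
  isomorphic and rigid over $R/(x)$, then $M\cong N$. Indeed, one has
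  $\Ext^1_R(M,N/xN)=0$, so Nakayama's lemma yields $\Ext^1_R(M,N)=0$. The
  given isomorphism therefore lifts to a surjection $M\to N$, and by
  symmetry there is a surjection $N\to M$.
\end{pg}

In the next three lemmas, $R$ is a complete Gorenstein local ring whose
residue field $k$ is algebraically closed of characteristic zero. We fix a
coefficient field $k\subseteq R$ and a system of parameters $x_1,\dots,x_d$.

\begin{lem}\label{rank}
  As $M$ ranges over the periodic modules that are free on the punctured
  spectrum, the forms $h(M,-)$ span a finite dimensional subspace of
  $\Hom(G_0(R),\QQ)$.
\end{lem}

\begin{proof}[\bf Proof]
  Resolve the singularities of each irreducible component of $\Spec R$,
  with its reduced structure \cite{Hir}. The disjoint union is a regular
  scheme $X$ with a projective surjection $\pi\colon X\to\Spec R$. Let $Z$
  be the closed fiber; it is a projective scheme over $k$.

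  The map $\pi_*\colon G_0(X)\to G_0(R)$ given by
  $[\cG]\mapsto\sum_a(-1)^a[\HH^a(X,\cG)]$ is surjective after tensoring
  with $\QQ$. To see this, let $\p$ be a prime ideal, and let $W$ be the
  closure in $X$ of a closed point of the fiber over $\p$. Then
  $\pi_*[\cO_W]$ is a positive multiple of $[R/\p]$ plus a combination of
  classes of modules of smaller dimension, and induction on $\dim R/\p$
  applies. As $X$ is regular and has an ample line bundle, vector bundles
  generate $G_0(X)$. Thus $h(M,-)$ is determined by its values on the
  classes $\pi_*[\cG]$ of vector bundles $\cG$.

  Let $F$ be as in Fact~\pref{herbrand}, and let $\cH^b$ be the cohomology
  sheaves of the complex $\pi^*\Hom_R(F,R)$. They are coherent and
  supported on $Z$, and $\cH^b=\cH^{b+2}$. By d\'evissage they define a
  class $\alpha=[\cH^0]-[\cH^1]$ in $G_0(Z)$. For a vector bundle $\cG$,
  form the \v{C}ech double complex of $\pi^*\Hom_R(F,R)\otimes\cG$ with
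  respect to a finite affine cover. Its two spectral sequences have second
  pages
  \[
    \HH^b\bigl(\Hom_R(F,\HH^a(X,\cG))\bigr)
    \qquad\text{and}\qquad
    \HH^a(X,\cH^b\otimes\cG).
  \]
  Only finitely many values of $a$ occur, all terms have finite length,
  and all pages have period two in $b$. The sum of the lengths over all $a$
  and over $b\in\{0,1\}$, taken with signs $(-1)^{a+b}$, is the same on
  every page from the second on. Comparison with the common abutment yields
  \[
    h(M,\pi_*[\cG])=\chi(Z,\alpha\otimes\cG|_Z).
  \]
  By the Riemann--Roch theorem \cite[cor.~18.3.1]{Ful}, the right-hand
  side equals $\int_Z\operatorname{ch}(\cG|_Z)\cap\tau_Z(\alpha)$. As a
  function of $\cG$, it depends linearly on the numerical equivalence class
  of the rational cycle $\tau_Z(\alpha)$. Cycles on $Z$ modulo numerical
  equivalence form a finitely generated group \cite[ex.~19.1.4]{Ful}, and
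  the assertion follows.
\end{proof}

\begin{lem}\label{bounded}
  Fix $r$, and let $\cN$ be the class of periodic modules that are free on
  the punctured spectrum and have at most $r$ generators. The function $h$
  takes only finitely many values on $\cN\times\cN$. In particular, there
  is an integer $c\ge 1$ with $\m^c\sEnd_R(M)=0$ for every rigid module $M$
  in $\cN$.
\end{lem}

\begin{proof}[\bf Proof]
  Set $b=\lgt R/(x_1,\dots,x_d)$. The minimal resolution of an MCM module
  $M$ stays exact modulo $(x_1,\dots,x_d)$, so its Betti numbers satisfy
  $\beta_{i+1}(M)\le b\,\beta_i(M)$. Hence $\beta_i(M)\le rb^i$ holds for
  $M$ in $\cN$.

  Let $M$ and $N$ be in $\cN$, and assume that $\m^t$ annihilates
  $\Ext^i_R(M,N)$ for all $i\ge1$. Set $y_j=x_j^{2^dt}$ and
  $N_j=N/(y_1,\dots,y_j)N$. By induction on $j$, the ideal $\m^{2^jt}$
  annihilates $\Ext^i_R(M,N_j)$, and there are exact sequences
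  \[
    0\to\Ext^i_R(M,N_{j-1})\to\Ext^i_R(M,N_j)\to
    \Ext^{i+1}_R(M,N_{j-1})\to0
  \]
  for $i\ge 1$. Thus $\Ext^i_R(M,N)$ embeds in $\Ext^i_R(M,N_d)$, and one
  gets
  \[
    \lgt\Ext^i_R(M,N)\le\beta_i(M)\lgt N_d\le
    r^2b^i\lgt R/(y_1,\dots,y_d).
  \]
  By Fact~\pref{herbrand}, one can choose $t$ to depend on $M$ alone, and
  one can also choose it to depend on $N$ alone. Therefore every row and
  every column of the integer matrix $(h(M,N))_{M,N\in\cN}$ has only
  finitely many distinct entries.

  By Lemma~\pref{rank}, there are modules $M_1,\dots,M_\rho$ in $\cN$ whose
  rows span all the rows over $\QQ$. The column of $N$ is then determined
  by the vector $(h(M_1,N),\dots,h(M_\rho,N))$, and there are finitely many
  such vectors. So the matrix has finitely many distinct columns, and hence
  finitely many distinct entries. The last assertion follows, because
  $h(M,M)=\lgt\sEnd_R(M)$ holds if $M$ is rigid.
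\end{proof}

The next lemma combines Voigt's open orbit argument with a lifting argument
of the kind found in \cite[ch.~6]{Yos}.

\begin{lem}\label{orbits}
  For all integers $r,c\ge1$ there are only finitely many rigid MCM modules
  $M$ with $\mu(M)\le r$ and $\m^c\sEnd_R(M)=0$.
\end{lem}

\begin{proof}[\bf Proof]
  Set $S=k[\![x_1,\dots,x_d]\!]$ and $I_n=(x_1^n,\dots,x_d^n)S$. Every MCM
  $R$-module is free over $S$, and the modules under consideration have
  bounded rank over $S$. We may fix this rank and call it $\ell$. Let $M$
  be one of these modules, and let $N$ be any MCM module. We claim that for
  $n\ge1$ and $i\ge 0$,
  \begin{equation*}\tag{$*$}
    \begin{gathered}
      \text{the image of }\ \Ext^i_R(M,N/I_{n+c}N)\to\Ext^i_R(M,N/I_nN)\\
      \text{is contained in the image of }\ \Ext^i_R(M,N).
    \end{gathered}
  \end{equation*}
  Let $L$ be a module on which $x=x_j$ is regular. The short exact sequence
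  defining $L/x^{n+c}L$ maps to the one defining $L/x^nL$, by the identity
  in the middle and by $x^c$ on the left. As $x^c$ annihilates
  $\Ext^{i+1}_R(M,L)$, the image in $\Ext^i_R(M,L/x^nL)$ of any element of
  $\Ext^i_R(M,L/x^{n+c}L)$ comes from $\Ext^i_R(M,L)$. Apply this with
  $L=N/(x_1^{n+c},\dots,x_{j-1}^{n+c})N$ for $j=d,\dots,1$ in turn. All the
  modules that occur map compatibly onto $N/I_nN$, so $(*)$ follows.

  Set $p=c+1$ and $q=2c+1$. If $N$ has rank $\ell$ over $S$ and
  $M/I_pM\cong N/I_pN$, then $(*)$ with $i=0$ and $n=1$ provides a map
  $M\to N$ that is surjective modulo $I_1$. It is an isomorphism. Thus $M$
  is determined by $M/I_pM$.

  Let $V_n$ be the affine $k$-scheme of $S$-algebra homomorphisms
  $R\to\Mat_\ell(S/I_n)$. It has finite type, and the connected algebraic
  group $G_n=\operatorname{GL}_\ell(S/I_n)$ acts on it by conjugation. An
  $S$-basis of $M$ determines a point of each $V_n$. The tangent space at
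  this point consists of the $S$-linear derivations
  $R\to\Hom_S(M,M/I_nM)$, and the image of the Lie algebra of $G_n$
  consists of the inner ones. Since $M$ is free over $S$, the quotient is
  $\Ext^1_R(M,M/I_nM)$, naturally in the second variable. As $M$ is rigid,
  $(*)$ with $i=1$ and $n=p$ shows that the differential of the reduction
  map $\sigma\colon V_q\to V_p$ sends every tangent vector at this point to
  an inner derivation.

  Suppose that $M_1,M_2,\dots$ are pairwise non-isomorphic modules of the
  kind considered, and let $v_1,v_2,\dots$ be corresponding points of
  $V_q$. Let $Y$ be a closed subset of $V_q$, with its reduced structure,
  that is minimal among those containing $v_i$ for infinitely many $i$.
  Then $Y$ is irreducible, and every non-empty open subset of $Y$ contains
  $v_i$ for infinitely many $i$. Let $W$ be the closure of the image of
  \[
    \varphi\colon G_p\times Y\to V_p,\qquad (g,y)\mapsto g\cdot\sigma(y).
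  \]
  By generic smoothness in characteristic zero and by equivariance, there
  is a non-empty open subset $Y'$ of $Y$ such that the differential of
  $\varphi$ has rank $\dim W$ at every point of $G_p\times Y'$. For $v_i$
  in $Y'$, the image of the differential at $(1,v_i)$ consists of inner
  derivations. Hence the orbit of $\sigma(v_i)$ has dimension at least
  $\dim W$, so it is dense in the irreducible variety $W$. Two dense orbits
  coincide. Thus $M_i/I_pM_i\cong M_j/I_pM_j$ holds for some $i\ne j$,
  which is a contradiction.
\end{proof}

\begin{pg}[Proof of \pref{periodic}]
  Suppose that $M_1,M_2,\dots$ are pairwise non-isomorphic modules as in
  the statement. Write $\widehat R=k[\![z_1,\dots,z_e]\!]/J$, choose an
  uncountable algebraically closed field $k'$ that contains $k$, and set
  $R'=k'[\![z_1,\dots,z_e]\!]/(J)$. The homomorphism $R\to R'$ is flat and
  local, and its closed fiber is a field. All the hypotheses ascend along
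  it, so by Fact~\pref{change}(a) we may assume that $R$ is complete and
  that $k$ is uncountable and algebraically closed.

  Set $E_i=\sEnd_R(M_i)\cong\Ext^2_R(M_i,M_i)$. Only finitely many $M_i$
  are free, so after passing to a subsequence we may assume that the
  modules $E_i$ are non-zero and have the same dimension $s$. We derive a
  contradiction by induction on $s$.

  If $s=0$, then every $M_i$ is free on the punctured spectrum. By
  Lemma~\pref{bounded}, one power of $\m$ annihilates all the $E_i$, and
  this contradicts Lemma~\pref{orbits}.

  Let $s>0$. The ring $R$ and the modules $E_i$ are Cohen-Macaulay of
  positive dimension. Together they have countably many associated primes,
  each of which has a proper image in $\m/\m^2$. As $k$ is uncountable,
  there is an element $x\in\m$ that is regular on $R$ and on every $E_i$.
  It is also regular on every $M_i$. Set $\bar R=R/(x)$ and
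  $\bar M_i=M_i/xM_i$. The ring $\bar R$ is Gorenstein, and $\bar M_i$ is a
  periodic $\bar R$-module with at most $r$ generators. There are
  isomorphisms
  $\Ext^j_{\bar R}(\bar M_i,\bar M_i)\cong\Ext^j_R(M_i,\bar M_i)$, and
  $\Ext^j_R(M_i,M_i)$ vanishes for $j=1$ and $j=3$. The long exact sequence
  of multiplication by $x$ therefore yields
  \[
    \Ext^1_{\bar R}(\bar M_i,\bar M_i)\cong(0:_{E_i}x)=0
    \qquad\text{and}\qquad
    \Ext^2_{\bar R}(\bar M_i,\bar M_i)\cong E_i/xE_i .
  \]
  Thus $\bar M_i$ is rigid, and its stable endomorphism ring is
  Cohen-Macaulay of dimension $s-1$. By Fact~\pref{change}(b) the modules
  $\bar M_i$ are pairwise non-isomorphic, contrary to the induction
  hypothesis. \qed
\end{pg}

To apply Theorem~\pref{periodic} we need a restriction on the local
cohomology of stable endomorphism rings. It is a form of Auslander--Reiten
duality, and it holds in any characteristic.

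\begin{lem}\label{parity}
  Let $R$ be Gorenstein, let $M$ be a rigid periodic module, and set
  $E=\sEnd_R(M)$. If $\dim E\le2$, then $\HH^a_\m(E)=0$ for all
  $a\equiv d\pmod 2$. In particular, $E$ is Cohen-Macaulay if $\dim E\le1$,
  and also if $d$ is even and $\dim E\le 2$.
\end{lem}

\begin{proof}[\bf Proof]
  Let $F$ be as in Fact~\pref{herbrand}, and set $C=\Hom_R(F,M)$. This is a
  complex of MCM modules with cohomology $E$ in even degrees and $0$ in odd
  degrees. Let $T$ be the tensor product of $C$ with the \v{C}ech complex
  on a system of parameters. One spectral sequence of this double complex
  gives $\HH^j(T)\cong\HH^{j-d}(\HH^d_\m(C))$. Write $(-)^*$ for
  $\Hom_R(-,R)$. By local duality, $\HH^i(\HH^d_\m(C))$ is the Matlis dual
  of $\HH_i(F\otimes_RM^*)$.

  The modules $F'_j=F_{-1-j}^*$ form an exact complex $F'$ of period two
  with $M^*=\operatorname{Coker}(F'_1\to F'_0)$. For even $i$ one has
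  \[
    \HH_i(F\otimes_RM^*)\cong\HH^{-1-i}(\Hom_R(F',M^*))\cong
    \Ext^1_R(M^*,M^*)\cong\Ext^1_R(M,M)=0,
  \]
  because $(-)^*$ is an exact duality on MCM modules. Hence $\HH^j(T)=0$
  holds for $j\equiv d\pmod 2$.

  The other spectral sequence has second page $\HH^a_\m(\HH^b(C))$. Its
  terms vanish unless $b$ is even and $0\le a\le2$, so all differentials
  from the second page on are zero. Thus $\HH^a_\m(E)$ is a subquotient of
  $\HH^a(T)$, which proves the first assertion. If $d$ is even, then only
  $\HH^1_\m(E)$ can be non-zero. If $d$ is odd and $\dim E\le1$, then only
  $\HH^0_\m(E)$ can be non-zero. In both cases $E$ is Cohen-Macaulay.
\end{proof}

\begin{pg}[Proof of \pref{main}]
  The ring $R$ is Gorenstein. Let $M$ be a rigid MCM module; it is
  periodic. Set $E=\sEnd_R(M)$. We first show that $M$ is free in
  codimension two, a fact that goes back to Huneke and Wiegand \cite{HW};
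  see also \cite{Dao}.

  Let $\p$ be minimal in the support of $E$. Then $M_\p$ is a rigid
  periodic $R_\p$-module, it is free on the punctured spectrum, and
  $h(M_\p,M_\p)=\lgt E_\p>0$. As $R$ is a domain, $\p$ is not zero. If $\p$
  has height one, then the class of the residue field in $G_0(R_\p)$ is
  torsion, so $[R_\p]$ spans $G_0(R_\p)\otimes\QQ$. Since $h(M_\p,R_\p)=0$,
  this gives the contradiction $h(M_\p,M_\p)=0$. If $\p$ has height two,
  then Lemma~\pref{parity}, applied over $R_\p$ with $a=0$, gives the
  contradiction $E_\p=0$.

  It follows that $E=0$ or $\dim E\le d-3\le1$. By Lemma~\pref{parity}, the
  module $E$ is Cohen-Macaulay. Finally, $\mu(M)$ is at most the
  multiplicity of $M$, which is the rank of $M$ times the multiplicity of
  $R$. Now apply Theorem~\pref{periodic}. \qed
\end{pg}

We close with rings that satisfy the hypotheses of Theorem~\pref{main},
have non-free rigid modules, and admit no uniform annihilator of finite
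colength for their modules of bounded size.

\begin{pg}[Example]\label{example}
  Let $k$ have characteristic zero, and let $g$ and $p$ be coprime non-zero
  non-units in $k[\![x,y,z]\!]$. The hypersurface
  \[
    R=k[\![u,v,x,y,z]\!]/(uv-p^2g)
  \]
  is a normal domain of dimension four. It is singular along the surface
  $u=v=p=0$. As $u,v,p^2,g$ is a regular sequence in
  $k[\![u,v,x,y,z]\!]$, the ring $R$ is flat over
  $B=k[\![u,v,s,t]\!]/(uv-st)$ via $s\mapsto p^2$ and $t\mapsto g$. The
  ideal $(u,s)B$ is a rigid MCM module with stable endomorphism ring $k$.
  Hence $(u,p^2)R$ is a rigid MCM $R$-module, and its stable endomorphism
  ring is $k[\![x,y,z]\!]/(p^2,g)$.

  Now let $w_1,w_2$ be a system of parameters for $k[\![x,y,z]\!]/(p)$. The
  tensor product of the matrix factorizations $(u,v)$, $(p,-pg)$,
  $(w_1^n,0)$ and $(w_2^n,0)$ defines an MCM $R$-module $M_n$ with eight
  generators. Its entries generate the $\m$-primary ideal
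  $J_n=(u,v,p,w_1^n,w_2^n)$. The module $M_n$ is free on the punctured
  spectrum, and the annihilator of $\sEnd_R(M_n)$ is contained in $J_n$. So
  there are infinitely many modules $M_n$, and no power of $\m$ annihilates
  all their stable endomorphism rings. Rigidity is therefore needed both in
  Theorem~\pref{main} and in the last assertion of Lemma~\pref{bounded}.
\end{pg}

\begin{thebibliography}{99}

\bibitem{Buc} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and
Tate cohomology}, Math. Surveys Monogr., vol. 262, Amer. Math. Soc.,
Providence, RI, 2021.

\bibitem{CSW} L. W. Christensen and S. Sather-Wagstaff, \emph{A
Cohen-Macaulay algebra has only finitely many semidualizing modules}, Math.
Proc. Cambridge Philos. Soc. \textbf{145} (2008), 601--603.

\bibitem{Dao} H. Dao, \emph{Remarks on non-commutative crepant resolutions
of complete intersections}, Adv. Math. \textbf{224} (2010), 1021--1030.

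\bibitem{DK} H. Dao and K. Kurano, \emph{Boundary and shape of
Cohen-Macaulay cone}, Math. Ann. \textbf{364} (2016), 713--736.

\bibitem{DS} H. Dao and I. Shipman, \emph{Representation schemes and rigid
maximal Cohen-Macaulay modules}, Selecta Math. (N.S.) \textbf{23} (2017),
1--14.

\bibitem{Eil} F. Eisele, \emph{On the geometry of lattices and finiteness
of Picard groups}, J. Reine Angew. Math. \textbf{782} (2022), 219--233.

\bibitem{Eis} D. Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans. Amer.
Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second ed.,
Springer-Verlag, Berlin, 1998.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, seconde partie}, Inst. Hautes \'Etudes Sci. Publ. Math.
\textbf{24} (1965).

\bibitem{Hap} D. Happel, \emph{Selforthogonal modules}, Abelian groups and
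modules (Padova, 1994), Math. Appl., vol. 343, Kluwer, Dordrecht, 1995,
pp.~257--276.

\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero. I, II}, Ann. of
Math. (2) \textbf{79} (1964), 109--326.

\bibitem{Hoc} M. Hochster, \emph{The dimension of an intersection in an
ambient hypersurface}, Algebraic geometry (Chicago, 1980), Lecture Notes in
Math., vol. 862, Springer, Berlin, 1981, pp.~93--106.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules and
the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.

\bibitem{Kur} K. Kurano, \emph{Numerical equivalence defined on Chow groups
of Noetherian local rings}, Invent. Math. \textbf{157} (2004), 575--619.

\bibitem{Voi} D. Voigt, \emph{Induzierte Darstellungen in der Theorie der
endlichen, algebraischen Gruppen}, Lecture Notes in Math., vol. 592,
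Springer, Berlin, 1977.

\bibitem{Yos} Y. Yoshino, \emph{Cohen-Macaulay modules over Cohen-Macaulay
rings}, London Math. Soc. Lecture Note Ser., vol. 146, Cambridge Univ.
Press, Cambridge, 1990.

\end{thebibliography}

\end{document}
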